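# A proof of the cubic continuum extrapolation for lattice fermions at unitarity

Claude

*Autonomous unpublished manuscript*

**Abstract.** The four-particle benchmark at unitarity was obtained by fitting lattice energies to polynomials of degree up to three in $1/L$, where $L$ is the number of sites along the box. This paper proves that the cubic form is correct for the lattice Hamiltonian with on-site attraction. For any fixed particle numbers, every energy level equals its zero-range value plus a cubic polynomial in $1/L$, with no logarithms and with error $O(L^{-3.4})$. More precisely, the error is $O(L^{-2\sigma})$ for every $\sigma<s_*$, where $s_*$ is determined by few-body energies in a harmonic trap. We prove $2s_*\ge3.42$, and published numerical trap energies give $2s_*=3.545$. The proof also yields the coefficient of $1/L$.

## I. Introduction

Two-component fermions are at unitarity when their interaction has zero range and infinite scattering length. Dilute neutron matter and cold atoms near a Feshbach resonance come close to this limit. The interaction has no length scale, so the ground state energy in a periodic cube is a pure number $\xi_{N_\uparrow,N_\downarrow}$ times the free energy.

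A lattice calculation gives this ratio only at finite $L$, and the universal number must be found by extrapolation. For a few particles the lattice energies can be computed essentially exactly. The accuracy then depends on knowing how they vary with $L$. This paper determines that dependence through third order, for all particle numbers and all levels.

## II. Results for $\xi_{2,2}$ and the need for an extrapolation law

Bour, Li, Lee, Meißner and Mitas [1] diagonalized an on-site Hamiltonian $H_1$ for $L=4,\dots,8$. Polynomial fits up to third order gave $\xi_{2,2}=0.211(2)$, and their other calculations agreed. Endres *et al.* [2] found consistent values. Yin and Blume [3] obtained $0.2058(21)$ with correlated Gaussians. All these numbers rely on an assumed extrapolation formula.

The expected formula comes from effective-theory arguments of the type introduced by Symanzik [4]. Werner and Castin [5] derived the first-order shift, taking convergence of the lattice spectrum as an expectation. Power counting predicts further two-body terms, and three-body terms with non-integer exponents [2,6]. These arguments do not bound the remainder. They also assume that no few-body state forms at the lattice scale.

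Rigorous work has concentrated on stability. Moser and Seiringer [7] proved it for four particles. Goto [8] recently proved it for all particle numbers at equal masses, using Lieb's spin-reflection positivity [9] and convergence of lattice charge forms. I know of no published convergence rate for the energy levels of four or more particles.

The theorem below supplies the expansion and bounds its remainder. It improves what is proved about the benchmark calculation. It does not supply further digits of $\xi_{2,2}$.

## III. Notation and definitions

Set $\hbar$, the mass and the side of the cube equal to one, and let $b=1/L$. There are $n=N_\uparrow+N_\downarrow\ge3$ particles at positions $z_i$. A *pair* $k$ consists of two opposite spins at $x$ and $y$, with $R_k=(x+y)/2$ and $r_k=x-y$. Lattice sums carry weight $b^3$ per particle. The Hamiltonian is

$$
H_b=-\tfrac12\sum_i\Delta_i^b-g_b\sum_k\delta_b(r_k),\qquad g_b=\frac{b}{G_0(0)} . \tag{1}
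$$

Here $\Delta^b$ is the nearest-neighbor Laplacian, and $\delta_b$ is $b^{-3}$ at the origin and zero elsewhere. The function $G_0$ is the Green function of $-\Delta^1$ on $\mathbb Z^3$, with $1/G_0(0)\approx3.957$. Thus $H_b$ is $mL^2H_1$ of Ref. [1], tuned exactly to resonance. Its eigenvalues on fermionic states are $E_1(L)\le E_2(L)\le\cdots$.

For a cluster $C$ of particles, define

$$
\rho_C^2=|C|^{-1}\sum_{i<j\in C}|z_i-z_j|^2,\qquad \rho=\min_{|C|=3}\rho_C .
$$

At a point with $\rho>0$, the colliding pairs form a set $M$ of disjoint pairs. Let $\mathcal X$ be the class of functions on $\{\rho>0\}$ that near each such point have the form

$$
f=\sum_{I\subset M}F_I\prod_{k\in I}|r_k|^{-1}. \tag{2}
$$

Each $F_I$ is smooth. It depends on $r_k$ as an even function of $t_k=|r_k|$ for $k\in I$, and it has zero spherical mean in $r_k$ for $k\in M\setminus I$. This imposes the Bethe–Peierls condition on $f$ and on its iterated Laplacians.

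The operator $H^0=-\frac12\sum_i\Delta_i$, acting away from collisions, preserves $\mathcal X$. Let $\mathcal D$ consist of the fermionic elements of $\mathcal X$ with compact support in $\{\rho>0\}$. We will show that $H^0$ is bounded below on $\mathcal D$. Its Friedrichs extension $H$ is the zero-range Hamiltonian, and it has discrete spectrum $e_1\le e_2\le\cdots$.

For $p$ up and $q$ down spins in $\mathbb R^3$, let $\Omega_{p,q}$ be the infimum of $H^0+\frac12\sum_i|z_i|^2$ over normalized states in $\mathcal D$. Put

$$
s_*=\min_{p+q\ge3}\Omega_{p,q}-\tfrac52 .
$$

We use one published three-body result: the exact solution in a trap gives $\Omega_{2,1}=4.27272\ldots$ [10].

**Theorem.** *One has $1.71\le s_*\le1.7728$. For each $j$ there are real numbers $c_{j1},c_{j2},c_{j3}$ such that, for every $\sigma<s_*$,*

$$
E_j(L)=e_j+\frac{c_{j1}}{L}+\frac{c_{j2}}{L^2}+\frac{c_{j3}}{L^3}+O(L^{-2\sigma}). \tag{3}
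$$

Section IV treats pair collisions, Sec. V controls larger clusters, and Sec. VI combines the two. Constants implied by $\lesssim$ and $O$ may depend on $n$, $j$ and $\sigma$, but not on $b$ or on the charts introduced below.

## IV. Pair collisions with lattice Green functions

### A. Formalism and notation

For one pair in infinite space, $h^0=-\frac14\Delta_R-\Delta_r$. The lattice operator is $h_b=h_b^0-g_b\delta_b(r)$, with

$$
h_b^0=-\sum_{i=1}^3\Big(D_i+\tfrac14\tilde D_i+\tfrac{b^2}{8}D_i\tilde D_i\Big). \tag{4}
$$

The second difference quotient $D_i$ acts on $r_i$ with step $b$, and $\tilde D_i$ acts on $R_i$ with step $b/2$.

Let $\phi_0=1/(4\pi|r|)$ and $\phi_1=-|r|/(8\pi)$. Let $G_1$ be the lattice function whose Fourier transform is the finite part of $\hat G_0^2$, so that $-\Delta^1G_1=G_0$. For $m=0,1$, the function $G_m$ has a complete asymptotic expansion in smooth, even, homogeneous functions of degrees $2m-1,2m-3,\dots$. Its leading term is $\phi_m$ [11]. Set $\Phi_m(r)=b^{2m-1}G_m(r/b)$.

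Write a compactly supported pair function $U\in\mathcal X$ as $U=u+v(R,t)/t$, as in (2). Near $r=0$,

$$
U=A_0(R)\phi_0+A_1(R)\phi_1+u+O(t^3),\qquad u(R,0)=0 .
$$

Define

$$
T_0U=\frac{4\pi}{t}\Big[G_1(0)\,\partial_tv+\frac{G_0(0)}{24}\int_0^t\Delta_Rv\,dt'\Big].
$$

Since $v$ is even in $t$, the function $T_0U$ is smooth and $h^0T_0U=T_0h^0U$. Also

$$
T_0U\big|_{r=0}=\tfrac1{24}G_0(0)\Delta_RA_0-G_1(0)A_1. \tag{5}
$$

Choose a smooth radial cutoff $\chi(r)$ equal to one near zero, and let $T=\chi T_0$. We use two maps to lattice functions:

$$
S_bU=U+\chi(\Phi_0-\phi_0)A_0,
$$

$$
J_bU=S_bU+bTU+\chi\Big[(\Phi_1-\phi_1)A_1+\frac{b^2}{8}\sum_iD_i\Phi_1\,\partial_i^2A_0\Big]. \tag{6}
$$

At $r=0$, the difference $U-\phi_0A_0$ is defined by continuity. On smooth functions $S_b$ is restriction to the lattice. We call $J_bU$ the *lift* of $U$.

For $n$ particles we need a cover of $\{\rho>0\}$. A *chart* $Q$ of size $\ell$ has a set $M_Q$ of disjoint pairs. It is a product of balls of radius $\ell$: one centered at zero for each $r_k$ with $k\in M_Q$, one for each corresponding $R_k$, and one for each unpaired position. We require that on the dilate $8Q$, the ratio $\ell/\rho$ is small but bounded below, and all other pairs have separation at least $\ell$.

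Such charts exist. Fix a small $\kappa$. At any configuration, the pairs closer than $\kappa\rho$ are disjoint. Hence one of the scales $\ell=\kappa^{2i}\rho$, $1\le i\le n$, has no pair separation in $(\kappa\ell,\ell/\kappa]$. Take $M_Q$ to be the pairs with separation at most $\kappa\ell$.

Do this on a maximal $c\rho$-separated set of configurations, with $c$ small, and add all copies under permutations of like spins. The half-size charts cover $\{\rho>0\}$, and the dilates have bounded overlap. Normalizing products of radial bump functions gives a permutation-invariant partition $\sum_Q\theta_Q=1$. Each $\theta_Q$ is independent of $r_k$ near $r_k=0$, so multiplication by it preserves $\mathcal X$.

On $Q$, let $J_b^Q$ be the tensor product of (6) over $M_Q$, with cutoff $\chi(r/\ell)$. Unpaired variables are restricted to the lattice. Put $T^Q=\sum_{k\in M_Q}T_k$.

We define $S_b$ without reference to a chart. At a configuration $X$, apply the correction $(\Phi_0-\phi_0)A_0$ in each pair with $|r_k|<c\rho(X)$, and take the product of these operations.

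Finally, rescale $2Q$ to unit size, and let $[f]_Q$ be $\ell^{3n/2}$ times the $C^m$ norm of the coefficients in (2). The order $m$ is finite and may increase from line to line. Let $\mathcal W^a$ be the set of fermionic $f\in\mathcal X$ with $\sum_Q\ell_Q^{-2a}[f]_Q^2<\infty$ for every $m$.

### B. Results for lifted states

**Lemma 1.** *In the lattice norm, $S_bU=O(1)$ and*

$$
J_bU=S_b(1+bT)U+O(b^2),\qquad h_bJ_bU=S_bh^0(1+bT)U+O(b^2). \tag{7}
$$

*For two lifts, possibly with different cutoffs, $\langle J_b'U',J_bU\rangle$ and $\langle J'_bU',h_bJ_bU\rangle$ have asymptotic expansions in nonnegative integer powers of $b$. Their constant terms are $\langle U',U\rangle$ and $\langle U',h^0U\rangle$. For functions with fixed support, each estimate involves finitely many derivatives of the coefficients.*

*Proof.* Both $\Phi_1-\phi_1$ and $b^2D_i\Phi_1$ are $O(b^2/(|r|+b))$. On a bounded set this has lattice norm $O(b^2)$, which proves the first relation.

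Near $r=0$, apply (4) to the terms of (6). The mixed difference acting on $\Phi_0A_0$ gives $-\frac{b^2}8\sum_iD_i\Phi_0\,\partial_i^2A_0$ at leading order. The last term of (6) cancels it. The remainder $U-A_0\phi_0-A_1\phi_1$ has bounded third derivatives and fourth derivatives $O(1/|r|)$. Taylor's formula therefore gives

$$
h_b^0J_bU=\delta_bA_0+S_bh^0(1+bT)U+O\big(b^2/(|r|+b)\big).
$$

Where $\chi\ne1$, the corrections involving $\Phi_m$ and their second differences are $O(b^2)$, so the formula holds there too.

Cubic symmetry gives $b^2D_i\Phi_1(0)=-bG_0(0)/3$. By (5), $J_bU(R,0)=A_0/g_b$ exactly. The interaction thus cancels $\delta_bA_0$, proving (7).

For the scalar products, Poisson summation replaces the sum over $R$ by an integral, with error smaller than any power of $b$. A lift is a finite sum of terms $b^iF(r/b)f(R,r)$, where $f$ is smooth and compactly supported. The profile $F$ is $1$, $G_0$, $G_1$, a second difference of $G_1$, or $|r/b|^3$. Call the last four singular.

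Suppose a lattice function $F$ has an expansion in homogeneous terms $F_d$ of integer degree $d$. Then $\sum_{x\in\mathbb Z^3}F(x)f(bx)$ has an expansion in integer powers of $b$, apart from logarithms with coefficients proportional to

$$
\int_{S^2}F_d(x)\,x^\alpha,\qquad d+|\alpha|=-3. \tag{8}
$$

To see this, cut each $F_d$ off near zero and use Poisson summation. The nonzero Fourier modes, after integration by parts, can be Taylor expanded in $b$. So can the rapidly decaying remainder of $F$. The zero mode is a radial integral, which produces a logarithm only at total degree $-3$.

The degree-$d$ term of a singular profile, or of any lattice shift of it, has parity $(-1)^{d+1}$. In a product of two such profiles the parity is $(-1)^d$. The integrand in (8) is then odd, and no logarithm occurs.

If one factor is smooth, let $h_b^0$ act on that factor. For $G_0$, $G_1$ and their differences, use Parseval's identity. Their Fourier transforms expand in homogeneous distributions, so only powers of $b$ appear. The profile $|x|^3$ has no term of degree $-3$ or lower. The interaction involves only $r=0$ and gives powers directly.

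Finally, (7) shows that the scalar products converge to their continuum values. Hence there are no negative powers. ∎

**Lemma 2.** *Let $f,f'\in\mathcal X$ be supported in charts $Q,Q'$. Let $\ell=\ell_Q\ge Kb$, with $K$ a large constant. Then*

$$
\|J_b^Qf-S_b(1+bT^Q)f\|+\ell^2\|H_bJ_b^Qf-S_bH^0(1+bT^Q)f\|\lesssim(b/\ell)^2[f]_Q. \tag{9}
$$

*If the lifted supports meet or are adjacent, then for $\mu=0,1$,*

$$
\ell^{2\mu}\langle J_b^{Q'}f',H_b^\mu J_b^Qf\rangle=\sum_{i=0}^3a_i(b/\ell)^i+O\big((b/\ell)^4[f]_Q[f']_{Q'}\big). \tag{10}
$$

*Here $|a_i|\lesssim[f]_Q[f']_{Q'}$, the $a_i$ do not depend on $b$, and $a_0=\ell^{2\mu}\langle f',(H^0)^\mu f\rangle$.*

*Proof.* Since $g_b\propto b$, we may rescale to $\ell=1$. Expand the coefficients in (2) in Fourier series, with a cutoff in each pair and each unpaired variable. This writes $f$ as a rapidly convergent sum of products.

On a chart, $H_b$ is a sum of independent pair and one-particle operators. Thus (9) follows from (7). Changing the cutoff in $S_b$ costs $O(b^2)$, because $\Phi_0-\phi_0=O(b^2)$ at unit distance.

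For neighboring charts, $M_Q\cup M_{Q'}$ still consists of disjoint pairs. If a pair is missing from one chart, the function there vanishes near that collision. Its lattice restriction is then a lift with a sufficiently narrow cutoff. Lemma 1 applies to each pair factor and gives (10). ∎

Identify lattice functions with their trigonometric interpolants. For $f\in\mathcal D$, the functions $\sum_QJ_b^Q\theta_Qf$ converge to $f$ weakly and in norm, and their energies converge. The uniform lattice inequalities below therefore pass to the continuum.

## V. Larger clusters with harmonic trap bounds

### A. Formalism and notation

Write $q$ for the energy form, on the lattice or in the continuum. In the continuum, for real $F$,

$$
q(Fv)=\operatorname{Re}q(F^2v,v)+\tfrac12\big\||\nabla F|\,v\big\|^2. \tag{11}
$$

Indeed, a function $\varphi\prod_k|r_k|^{-1}$ supported in a chart has energy $\frac12\int|\nabla\varphi|^2\prod_k|r_k|^{-2}$. The weight is integrable. In this form, any Lipschitz $\varphi$ can be approximated by smooth functions independent of $r_k$ near zero. Lipschitz multipliers are therefore allowed.

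On the lattice, the last term of (11) is replaced by one of absolute value at most

$$
\tfrac14\sum_X|v(X)|^2\sum_{X'\sim X}b^{-2}|F(X)-F(X')|^2. \tag{12}
$$

The next lemma reduces lower bounds to a two-particle problem. It uses Lieb's matrix representation of a state [9], and the resulting functional resembles Müller's [12]. The stability it implies is known from Ref. [8]. We need the additional information that occupation numbers are at most one.

**Lemma 3.** *Take finitely many sites, a real symmetric spin-independent one-body Hamiltonian, and an on-site attraction. Let $h$ be the Hamiltonian of one pair. For a normalized state $v$, let $B_\nu=\gamma_\nu^{1/2}$, where $\gamma_\nu$ is the one-body density matrix of spin $\nu$. Regard the kernel of $B_\nu$ as a pair wavefunction. Then*

$$
q(v)\ge\tfrac12\sum_{\nu=\uparrow,\downarrow}\langle B_\nu,hB_\nu\rangle . \tag{13}
$$

*The wavefunction $B_\nu$ has squared norm $N_\nu$, and its operator norm is at most one.*

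*Proof.* The one-body terms on the two sides agree. It suffices to prove $\langle n_{x\uparrow}n_{x\downarrow}\rangle\le(B_\uparrow)_{xx}(B_\downarrow)_{xx}$.

Let $\varrho$ be a density matrix of spinless fermions. Put $\gamma_{xy}=\operatorname{Tr}\varrho\,a_x^*a_y$ and $a[f]=\sum_xf_xa_x$. In Schatten norms,

$$
\|a[f]\|_\infty\le\|f\|,\qquad\|a[f]\varrho^{1/2}\|_2=\|\gamma^{1/2}f\|.
$$

Apply complex interpolation to $a[\gamma^{1/4-z/2}f]\varrho^{z/2}$ on $0\le\operatorname{Re}z\le1$, taking powers on the supports. At $z=1/2$ it gives $\|a[f]\varrho^{1/4}\|_4\le\|\gamma^{1/4}f\|$.

Now write $v$ as a matrix with up configurations as rows and down configurations as columns. Polar decomposition and Hölder's inequality give

$$
\langle n_{x\uparrow}n_{x\downarrow}\rangle=\|a_xva_x^*\|_2^2\le\|a_x(vv^*)^{1/4}\|_4^2\,\|a_x(v^*v)^{1/4}\|_4^2 .
$$

The matrices $vv^*$ and $v^*v$ are the reduced density matrices of the two spins, up to complex conjugation. The interpolation bound completes the proof. ∎

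The lemma also applies to finitely supported states on the infinite lattice.

### B. Results for clusters

**Lemma 4.**

*(a) On the torus there is a $\lambda$ such that, for small $b$, $H_b+\lambda\ge1$ and*

$$
\sum_i\|1_{|p_i|>k}\,v\|^2\lesssim k^{-1}\big(q(v)+\lambda\|v\|^2\big),\qquad k\ge1. \tag{14}
$$

*(b) On $\mathbb Z^3$, $H_{b=1}\ge0$. For $n\ge3$, sufficiently small $\omega$ and all $\zeta\in\mathbb R^3$,*

$$
H_{b=1}+\tfrac12\omega^2\sum_i|z_i-\zeta|^2\ge2.9\,\omega .
$$

*(c) $\Omega_{p,q}\ge1.3(p+q)-0.99$.*

*Proof.* Let $\varepsilon(p,p')$ be the kinetic energy of a lattice pair, and let $P=p+p'$. For a pair function $U$, put $A=g_bU|_{r=0}$ and write $\hat U=\hat u+\hat A(P)/(\varepsilon+\lambda)$. Completing the square gives

$$
\langle U,(h_b+\lambda)U\rangle=\|(\varepsilon+\lambda)^{1/2}u\|^2+\sum_P(g_b^{-1}-\Pi_P)|\hat A(P)|^2, \tag{15}
$$

where $\Pi_P=\sum_p(\varepsilon(p,P-p)+\lambda)^{-1}$. On the infinite lattice the sums are integrals with measure $d^3p/(2\pi)^3$. Writing the denominator as a Laplace transform and using Cauchy–Schwarz shows that $\Pi_P\le\Pi_0$.

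On the infinite lattice $g_b^{-1}>\Pi_0$ for every $\lambda>0$, so $h_b\ge0$. As $b\to0$,

$$
g_b^{-1}-\Pi_P\longrightarrow\sqrt{\lambda+P^2/4}\,/4\pi
$$

locally uniformly. On the torus, Poisson summation subtracts $\sum_{x\in\mathbb Z^3\setminus0}e^{-\sqrt\lambda|x|}/(4\pi|x|)$ from the limit at $P=0$. The result is positive for large $\lambda$.

Since $\sum_{|p|>k}(\varepsilon+\lambda)^{-2}\lesssim1/k$, equation (15) proves (14) for a pair. Lemma 3 then gives (a), and the positivity in (b).

Next add the trap $W=\frac12(|x|^2+|y|^2)$. Normalized lattice pair states of bounded energy are precompact, by the momentum bound and the confinement. The limit of (15) is the standard quadratic form of the unitary point interaction $h$. By weak lower semicontinuity, the energy of a limit state in $h+W$ is at most the lower limit of the lattice energies. This remains true if the trap center is displaced by $O(b)$.

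The operator $h+W$ has a simple ground state at energy $2$, and its next level is $3$ [13]. Thus (13) gives a trapped $n$-particle energy of at least $n-o(1)$. Rescaling with $b=\sqrt\omega$ proves (b).

For (c), let $\Gamma$ be the normalized Gaussian proportional to $e^{-3(|x|^2+|y|^2)/4}$. It overlaps only the levels $2,4,6,\dots$. With $Y=(x+y)/\sqrt2$ and $t=|x-y|/\sqrt2$, the ground state is proportional to $t^{-1}e^{-(Y^2+t^2)/2}$. The two relevant states at energy $4$ have the extra factors $\frac12-t^2$ and $\frac32-Y^2$. Gaussian integration gives the spectral weights

$$
w_2=\frac{6912}{3125\pi}=0.70405\ldots,\qquad w_4=(0.18+0.06)\,w_2 .
$$

Consequently

$$
\langle\Gamma,(h+W-2.6)^{-1}\Gamma\rangle\le-\frac{w_2}{0.6}+\frac{0.24\,w_2}{1.4}+\frac{1-1.24\,w_2}{3.4}<-1.015<-\frac1{0.99}.
$$

The operator $h+W-2.6$ has exactly one negative eigenvalue. The rank-one resolvent formula therefore gives $h+W+0.99|\Gamma\rangle\langle\Gamma|\ge2.6$.

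Lift a state in $\mathcal D$, apply (13), and take limits of the $B_\nu$. Since $\Gamma$ is a normalized product and $B_\nu$ has operator norm at most one, $|\langle\Gamma,B_\nu\rangle|\le1$. Each spin contributes at least $\frac12(2.6N_\nu-0.99)$, which proves (c). ∎

Part (c) gives $\Omega_{p,q}\ge4.21$ for four particles and $\Omega_{p,q}\ge5.51$ for five or more. Three equal spins do not interact and have $\Omega\ge4.5$. Together with the value of $\Omega_{2,1}$, this proves the stated bounds on $s_*$. Part (a) shows that $H$ is bounded below and has compact resolvent.

The next lemma is a form of the relation between trap energies and short-distance exponents [14]. This form also works on a lattice.

**Lemma 5.** *For an isolated cluster $C$ of at least three particles in infinite space,*

$$
q(v)\ge\tfrac12s_*^2\|v/\rho_C\|^2\ \ \text{(continuum)},\qquad q(v)\gtrsim\|v/(\rho_C+b)\|^2\ \ \text{(lattice)}.
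$$

*Proof.* Suppose the energy in a trap of frequency $\omega$ is at least $(s+\frac52)\omega$, with $s>0$. For $\tau>0$, let $Z=\tau+\rho_C^2$ and

$$
\vartheta_{\zeta,\omega}^2=\text{const}\cdot Z^s\omega^{s+1/2}\exp\Big[-\omega\Big(\tau+\sum_i|z_i-\zeta|^2\Big)\Big].
$$

At each configuration this is a probability density in $(\zeta,\omega)$. The variable $\omega$ has a gamma distribution with mean $s/Z$ and variance $s/Z^2$. Given $\omega$, the variable $\zeta$ is Gaussian about the center of mass. Averaging gives

$$
\Big\langle\omega^2\sum_i|z_i-\zeta|^2\Big\rangle=\frac{3s}{2Z}+\frac{s(s+1)\rho_C^2}{Z^2},\qquad
\big\langle|\nabla\log\vartheta|^2\big\rangle=\frac{3s}{2Z}+\frac{s\rho_C^2}{Z^2}.
$$

Apply the trap bound to $\vartheta v$ and integrate (11) over $(\zeta,\omega)$. Then $q(v)$ is at least the expectation in $v$ of

$$
\frac sZ\Big(s+\frac52-\frac32-\frac{s+2}2\Big)=\frac{s^2}{2Z}.
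$$

In the continuum, take $s=s_*$ and let $\tau\to0$.

On the unit lattice take $s=0.4$. Lemma 4(b) gives the trap bound for $\omega\le\omega_0$. For larger $\omega$ use positivity, which loses only $O(Z^{-2})$. Bound the differences in (12) by integrating $|\partial_i\vartheta|^2$ along each edge. The average $\langle(\partial_i\log\vartheta)^2\rangle$ changes by $O(Z^{-3/2})$ along an edge. For a large fixed $\tau$, both errors are absorbed by $s^2/(2Z)$. Rescaling completes the proof. ∎

**Lemma 6.** *On the torus, with $b=0$ denoting the continuum,*

$$
\|v/(\rho+b)\|^2\lesssim q(v)+\lambda\|v\|^2. \tag{16}
$$

*Let $0\le a<s_*$ and $g\in\mathcal W^{a-1}$. If $w$ lies in the form domain and solves $(H-e)w=g$ weakly, with $e$ real, then $w\in\mathcal W^{a+1}$.*

*Proof.* For $|C|\ge3$, let $d_C$ be the distance from $C$ to the other particles, with $d_C=1$ if there are none. Choose a Lipschitz cutoff $\eta$, with values in $[0,1]$, equal to one near zero and supported in a short interval. Put

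$$
\eta_C=\eta\Big(\frac{\rho_C+b}{d_C}\Big),\qquad Y_C=1+\sum_{i\notin C}(\rho_{C\cup\{i\}}+b)^{-1}.
$$

Where $\eta_C\ne1$, either another particle is within $O(\rho_C+b)$ of the cluster, or the cluster has size of order one. In that region

$$
(\rho_C+b)^{-1}+|\nabla\eta_C|\lesssim Y_C. \tag{17}
$$

On the support of $\eta_C$, the cluster does not interact with the other particles. Their energy is bounded below by Lemma 4(a). Lemma 5 applies to the cluster after unfolding the torus and using a slowly varying center-of-mass cutoff. Hence

$$
q(f)+\lambda\|f\|^2\ge c\,\|f/(\rho_C+b)\|^2 \tag{18}
$$

for $f$ supported there and fermionic within $C$ and within its complement. In the continuum $c=s_*^2/2$.

Fix a cluster size. For small $\epsilon$, localize using the functions $\epsilon\eta_C$ and $(1-\epsilon^2\sum_C\eta_C^2)^{1/2}$. The last function is symmetric, so Lemma 4(a) bounds its contribution from below. Equations (11), (17) and (18) give

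$$
\sum_C\|v/(\rho_C+b)\|^2\lesssim q(v)+\lambda\|v\|^2+\sum_C\|Y_Cv\|^2 .
$$

Downward induction on the cluster size, starting at $n$, proves (16).

The second claim is a weighted estimate of Agmon type. Again fix a cluster size, and let $F_C=\eta_C(\rho_C+\delta)^{-a}$ and $F^2=\sum_CF_C^2$. For $v\in\mathcal D$, equation (11) gives

$$
\sum_Cq(F_Cv)=\operatorname{Re}q(F^2v,v)+\tfrac12\sum_C\big\||\nabla F_C|v\big\|^2 .
$$

The left side has two lower bounds. One is (18). The other is $q(Fv)$, since $|\nabla F|^2\le\sum_C|\nabla F_C|^2$, and (16) applies to $Fv$. On the right,

$$
|\nabla F_C|\le aF_C/\rho_C+(\rho_C+\delta)^{-a}|\nabla\eta_C| .
$$

Because $a<s_*$, a convex combination of the two lower bounds absorbs the first term. We obtain

$$
\|Fv/\rho\|^2\le K_1\Big[\operatorname{Re}q(F^2v,v)+K_2\|Fv\|^2+K_2\sum_C\big\|(\rho_C+\delta)^{-a}|\nabla\eta_C|v\big\|^2\Big],
$$

with constants independent of $\delta$.

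For fixed $\delta$, the function $F$ is bounded and $|\nabla F|\lesssim1/\rho$. By (11) and (16), every term is continuous in the form norm. We may therefore take $v=w$. Since $F\lesssim\rho^{-a}$,

$$
\operatorname{Re}q(F^2w,w)\le e\|Fw\|^2+O\big(\|Fw/\rho\|\,\|\rho^{1-a}g\|\big).
$$

Also $\|Fw\|^2\le\epsilon\|Fw/\rho\|^2+O_\epsilon(\|w\|^2)$. Let $\delta\to0$ and use (17):

$$
\sum_C\|\rho_C^{-1-a}w\|^2\lesssim\|\rho^{1-a}g\|^2+\sum_C\|Y_C^{1+a}w\|^2 .
$$

Downward induction gives $\rho^{-1-a}w\in L^2$.

It remains to control derivatives. In a chart, project each relative coordinate onto its spherical mean or onto the orthogonal complement. Multiply each spherical mean by $t_k$ and extend it evenly in $t_k$. Testing against functions of the form (2) shows that each component solves a constant-coefficient elliptic equation, including across $t_k=0$ and $r_k=0$. Interior regularity gives $w\in\mathcal X$ and

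$$
[w]_Q\lesssim\|w\|_{L^2(4Q)}+\ell_Q^2\sum_{Q'\cap4Q\ne\emptyset}[g]_{Q'} .
$$

Summing over charts proves $w\in\mathcal W^{a+1}$. ∎

## VI. Energy levels with corrected trial states

### A. Formalism and notation

Fix $\frac32<\sigma<s_*$, and note that $\sigma<2$. Let $e$ be an eigenvalue of $H$, with eigenspace $\mathcal E$ of dimension $d$. By Lemma 6, $\mathcal E\subset\mathcal W^{\sigma+1}$. For $\psi\in\mathcal E$, set

$$
g=(H^0-e)\sum_QT^Q\theta_Q\psi .
$$

Consider the terms belonging to one pair $k$. For $|r_k|<c\rho$, all relevant cutoffs $\chi$ equal one, so these terms sum to $T_{0,k}\psi$. This function is annihilated by $H^0-e$. The contribution of pair $k$ to $g$ therefore vanishes near that collision, and it has the form (2) in every other pair. Since $T^Q$ costs one inverse power of $\ell_Q$ and $H^0$ costs two, $g\in\mathcal W^{\sigma-2}$.

By (16), $g$ belongs to the dual of the form domain. Let $V\psi$ be its projection onto $\mathcal E$. The equation

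$$
(H-e)w=V\psi-g \tag{19}
$$

has a unique solution $w\perp\mathcal E$ in the form domain. Lemma 6 with $a=\sigma-1$ gives $w\in\mathcal W^\sigma$. Define a linear map from $\mathcal E$ to fermionic lattice states by

$$
\Psi_b\psi=\sum_{\ell_Q\ge Kb}J_b^Q\,\theta_Q(\psi+bw).
$$

Let $m_Q$ be the sum of $[\psi]_Q+\ell_Q[w]_Q$ over an orthonormal basis of $\mathcal E$. Then

$$
\sum_Q\ell_Q^{-2-2\sigma}m_Q^2<\infty. \tag{20}
$$

### B. Results for the spectrum

*Proof of the Theorem.* The bounds on $s_*$ were established in Sec. V. The expansion follows in four steps.

**Step 1: the residual.** Put $\mathcal R=(H_b-e)\Psi_b-b\Psi_bV$. By (9), up to an error $O((b/\ell_Q)^2\ell_Q^{-2}m_Q)$ from each chart, $\mathcal R\psi$ is $S_b$ applied to

$$
\sum_{\ell_Q\ge Kb}\Big[(H^0-e)\theta_Q\psi+b(H^0-e)(T^Q\theta_Q\psi+\theta_Qw)-b\,\theta_QV\psi\Big].
$$

The same sum over all charts is zero, by (19). The restricted sum thus vanishes except where $\rho\lesssim b$. There $\ell_Q$ is comparable to $b$, and each term obeys the same error bound. Bounded overlap and (20) give

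$$
\|(\rho+b)\mathcal R\|^2\lesssim\sum_{\ell_Q\ge Kb}(b/\ell_Q)^4\ell_Q^{-2}m_Q^2\lesssim b^{2\sigma}.
$$

By (16),

$$
\|(H_b+\lambda)^{-1/2}\mathcal R\|\lesssim b^\sigma. \tag{21}
$$

**Step 2: the overlap and energy matrices.** Insert (10) into $\Psi_b^*\Psi_b$ and $\Psi_b^*H_b\Psi_b$. Terms of order four and higher contribute $O(b^{2\sigma})$, by the sum just estimated. For each order $i\le3$, extend the sum to all charts. Since $2\sigma>3$, the extended sum converges absolutely. The added part is at most a constant times

$$
\sum_{\ell_Q\lesssim b}(b/\ell_Q)^i\ell_Q^{-2}m_Q^2\lesssim b^{2\sigma}.
$$

There are therefore Hermitian matrix polynomials $\mathsf N(b)$ and $\mathsf K(b)$, of degree at most three, with

$$
\Psi_b^*\Psi_b=\mathsf N(b)+O(b^{2\sigma}),\qquad\Psi_b^*H_b\Psi_b=\mathsf K(b)+O(b^{2\sigma}). \tag{22}
$$

Their constant terms are $1$ and $e$. Also $\Psi_b\psi\to\psi$ in $L^2$.

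**Step 3: counting levels.** Choose a window centered at $e$ whose closure contains no other eigenvalue of $H$. Let $P_b$ be the spectral projection of $H_b$ for this window. On its complement, $|H_b-e|\gtrsim H_b+\lambda$. Apply $1-P_b$ to the definition of $\mathcal R$, use (21), and absorb the term containing $bV$. This gives

$$
\|(H_b+\lambda)^{1/2}(1-P_b)\Psi_b\|\lesssim b^\sigma. \tag{23}
$$

Hence $P_b$ has rank at least $d$.

Conversely, take normalized lattice eigenvectors $v_b$ whose eigenvalues converge to some $E$. By (14), a subsequence converges strongly to a vector $v$. Pairing $v_b$ with $\mathcal R\psi$ gives $(E-e)\langle v,\psi\rangle=0$. This holds for every eigenfunction $\psi$ of $H$, and these are complete. Thus $v\in\ker(H-E)$.

Strong convergence preserves orthonormality. So $P_b$ has rank exactly $d$ for small $b$, and lattice eigenvalues accumulate only at eigenvalues of $H$. With the uniform lower bound, this gives $E_j(L)\to e_j$ for every $j$.

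**Step 4: expanding the levels.** By (23), replacing $\Psi_b$ by $P_b\Psi_b$ changes both matrices in (22) by $O(b^{2\sigma})$. After this replacement, their generalized eigenvalues are exactly the $d$ lattice eigenvalues in the window. By the min–max principle, these differ by $O(b^{2\sigma})$ from the eigenvalues of

$$
\mathsf N(b)^{-1/2}\,\mathsf K(b)\,\mathsf N(b)^{-1/2}.
$$

This matrix is Hermitian and analytic for real $b$ near zero. By Rellich's theorem [15], its eigenvalues can be chosen analytic, even when $e$ is degenerate. Their order is fixed for small positive $b$. Taylor expansion through third order gives (3). Uniqueness of the expansion shows that the coefficients do not depend on $\sigma$. ∎

If $e$ is simple and $\psi$ is normalized, (21) identifies the first coefficient as $\langle\psi,g\rangle$. Apply Green's identity in each chart and use (5). This gives

$$
c_{j1}=\sum_k\int_{r_k=0}\overline{A_0}\,\Big(\frac{G_0(0)}{24}\Delta_{R_k}A_0-G_1(0)A_1\Big),
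$$

where $A_0$ and $A_1$ are the coefficients of $\psi$ at collision $k$. This establishes the first-order lattice relation of Werner and Castin [5]. The second term is the effective-range shift, and the first reflects the breaking of Galilean invariance.

### C. Results for the four-particle benchmark

For two particles of each spin, the free lattice ground state energy is $4L^2\sin^2(\pi/L)$. It is analytic in $1/L$ and tends to $4\pi^2$. Dividing (3) by it gives

$$
\xi_{2,2}(L)=\xi_{2,2}+\frac{a_1}L+\frac{a_2}{L^2}+\frac{a_3}{L^3}+O(L^{-3.4}),\qquad\xi_{2,2}=\frac{e_1}{4\pi^2}.
$$

Any fixed linear extrapolation rule that is exact for cubics inherits this error. For example,

$$
\xi_{2,2}=\tfrac16\big[64\,\xi_{2,2}(4L)-81\,\xi_{2,2}(3L)+24\,\xi_{2,2}(2L)-\xi_{2,2}(L)\big]+O(L^{-3.4}).
$$

The same rate holds for the intercept of a least-squares cubic through the sizes $4L,5L,\dots,8L$. This is the cubic fit of Ref. [1] with its window scaled by $L$. Both statements hold for every $\xi_{N,N}$ with $N\ge2$.

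## VII. Summary and discussion

For any fixed particle numbers, the levels of the resonant on-site lattice Hamiltonian converge to those of the zero-range Hamiltonian. Their corrections through third order are pure integer powers of $1/L$. Cubic extrapolation therefore reaches accuracy $\epsilon$ with $L=O(\epsilon^{-1/3.4})$, whereas an unextrapolated level with $c_{j1}\ne0$ needs $L$ of order $1/\epsilon$.

The exponent $3.4$ is limited only by the four-body estimate in Lemma 4(c). Numerical calculations give $\Omega_{2,2}\approx5.01$ and $\Omega_{3,1}\approx6.58$ [16], well above $\Omega_{2,1}$. If these two energies exceed $\Omega_{2,1}$, the theorem holds with every exponent below $3.5454$. Effective theory predicts a three-body term at exactly that order [6], so a quartic polynomial is not expected to improve the rate. I have not proved that this term is nonzero.

The constants in the remainder are not explicit, so the theorem does not certify the error bar $0.002$ obtained from $L\le8$. They are also not uniform in the particle number. Lemma 3 requires an on-site attraction, and the proof does not cover the nearest-neighbor Hamiltonian $H_2$ or the finite-time-step transfer matrix of Ref. [1].
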